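\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hamiltonian structures of the deformed KdV hierarchy]{A short proof
that the $q$--deformed KdV hierarchy is bihamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Frenkel's theorem on the bihamiltonian
structure of the $q$--deformed KdV hierarchies, including the Jacobi identity
and the compatibility of the two brackets. We choose the gradients $X$ of
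functionals so that $\Res[L,X]=0$. The bracket of the deformed
$\mathcal W$--algebra is then given by Adler's undeformed formula, and no
hamiltonian reduction is needed.
\end{abstract}

\maketitle

\section{Introduction.}
The $N$th $q$--deformed KdV hierarchy is the system of Lax equations
$\pa_{\tau_n}L=[L,(L^{n/N})_+]$ for a $q$--difference operator
\begin{equation}\label{L}
L=D^N-t_1(z)D^{N-1}+\ldots+(-1)^Nt_N(z).
\end{equation}
It was introduced by E.~Frenkel \cite{F}. Theorem~1 of \cite{F} states that
these equations are hamiltonian for two compatible Poisson structures, the
second of which is the deformed $\mathcal W$--algebra of Frenkel and
Reshetikhin \cite{FR}. The hamiltonians $H_n$ commute, and they have the
heredity property: the $n$th equation is generated by $H_n$ in the second
structure and by $H_{n+N}$ in the first. The proof was deferred in \cite{F} to
other papers.

Later treatments start from a general construction of Poisson brackets on a
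larger space. J.~Mas and M.~Seco \cite{MS} apply the $r$--matrix formalism to
$q$--pseudodifferential symbols; for lattice operators see W.~Oevel \cite{O}
and G.~Carlet \cite{C}. A.~Pirozerski and M.~Semenov-Tian-Shansky \cite{PS}
find a $2\times2$ block $r$--matrix for which the Lax equations are
hamiltonian, and note the heredity property. They identify their bracket with
that of \cite{FR} through the difference Drinfeld--Sokolov reduction
\cite{FRS,SS}, for which detailed proofs were recently supplied in \cite{CS}.
A.~De~Sole, V.~Kac, D.~Valeri and M.~Wakimoto \cite{DKVW} obtain the brackets
from an Adler type identity for non-monic operators, followed by Dirac
reduction of multiplicative Poisson vertex algebras.

In this paper we work directly with the explicit brackets on the operators
\eqref{L}. The difficulty in the difference case is that Adler's formula
$$V_L(X)=L(XL)_+-(LX)_+L$$
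is not skew-symmetric. The usual remedy is to alter the formula, and then to
add a non-local term which keeps $L$ monic. We keep the formula and choose the
gradient $X$ instead. Its $D^{-N}$--coefficient is arbitrary, and we use it to
make $\Res[L,X]=0$. On such gradients $V_L$ is skew-symmetric, and one
comparison of coefficients shows that it gives the bracket of \cite{FR}. The
gradient of $H_n$ commutes with $L$, so it satisfies our condition already,
and both hamiltonian forms follow by substitution. The Jacobi identity becomes
a short calculation with traces, in which the non-local kernel does not
appear. No auxiliary Poisson space, theorem on $r$--matrices, or reduction is
used, and no result is quoted without proof.

The tools are classical. The map $V_L$, the shift $L\mapsto L+\la$, and the
use of a cubic trace identity to prove the Jacobi identity come from the work
of Adler, Gelfand and Dickey on differential operators \cite{A,GD,D}. There
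the vanishing of the residue of $[L,X]$ serves another purpose, the passage
from $\mathfrak{gl}_N$ to $\mathfrak{sl}_N$. Operator formulas equivalent to
our Proposition~\ref{adler} are contained in \cite{PS,C,DKVW}. The closest is
Carlet's, whose non-local term depends only on $L$ and $\Res[L,X]$; see also
\cite{LQW}, Sect.~4.1. Our contribution is to impose $\Res[L,X]=0$ from the
start and to derive the whole theorem from this choice.

In Sect.~2 we define the brackets and state the theorem. One of the two
formulas for the first bracket in \cite{F} needs a change of normalization,
which is explained in Remark~\ref{norm}. In Sect.~3 we obtain the two
hamiltonian forms of the equations and the commutativity of the hamiltonians,
and in Sect.~4 we prove the Jacobi identity.

\section{The deformed hierarchy.}
\subsection{The phase space and its functionals.}
Fix $N\geq2$ and $q\in\C^\times$, not a root of unity. Let
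$\R=\C[z,z^{-1}]$. For $f=\sum_mf[m]z^{-m}\in\R$ put $(\si f)(z)=f(zq)$ and
$\int f=f[0]$. Let $\PP$ be the ring of series $A=\sum_{n\leq M}a_nD^n$, where
$a_n\in\R$ and $Df=\si(f)D$. We write
$$A_+=\sum_{n\geq0}a_nD^n,\quad A_-=A-A_+,\quad \Res A=a_0,\quad
\Tr A=\int\Res A.$$
Since $\int\si f=\int f$, we have $\Tr AB=\Tr BA$.

Let $\M$ be the affine space of operators \eqref{L} with $t_i\in\R$, and set
$t_0=1$. Its tangent space is $\T=\R+\R D+\ldots+\R D^{N-1}$. A
\emph{functional} is a finite linear combination of series
$$\sum_{m_1+\ldots+m_k=M}c(m_1,\ldots,m_k)\,t_{i_1}[m_1]\cdots t_{i_k}[m_k]$$
with arbitrary complex coefficients. This includes the $q$--local functionals
of \cite{F}. Such a series is determined by its values on $\M$, so nothing is
lost by working with Laurent polynomials rather than Laurent series. At each
point of $\M$ only finitely many partial derivatives of a functional are
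non-zero. Hence its differential at that point is the differential of a linear
functional $\sum_j\int t_j\phi_j$, $\phi_j\in\R$.

A dot will denote the derivative in a direction $\dot L\in\T$. We call
$X\in\PP$ a \emph{gradient} of $F$ at $L$ if $\dot F=\Tr X\dot L$ for all
$\dot L\in\T$. For example, $(-1)^jD^{j-N}\phi$ is a gradient of
$\int t_j\phi$. Thus every functional has a gradient at every point.

\subsection{The hamiltonians.}
There is a unique $P=D+p_0+p_1D^{-1}+\ldots$ with $P^N=L$. Indeed, the
$D^{N-1-k}$--coefficient of $P^N$ is $(1+\si+\ldots+\si^{N-1})p_k$ plus a
polynomial in shifts of $p_0,\ldots,p_{k-1}$, and $1+\si+\ldots+\si^{N-1}$
multiplies each $z^m$ by a non-zero number. This recursion also shows that the
$p_k[m]$ are functionals. Being monic, $P$ is invertible in $\PP$. We put
$L^{n/N}=P^n$ and
$$H_n=\frac Nn\Tr P^n,\qquad n\geq1.$$
By cyclicity of the trace,
\begin{equation}\label{grad}
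\dot H_n=N\Tr P^{n-1}\dot P=\Tr P^{n-N}\dot L,
\end{equation}
so $P^{n-N}$ is a gradient of $H_n$.

\subsection{The two brackets.}
Let $\delta(x)=\sum_{m\in\Z}x^m$. The second bracket \cite{FR,F} is given for
$i\leq j$ by
\begin{align}\notag
\{t_i(z),t_j(w)\}_2={}&\sum_{m\neq0}\Big(\frac wz\Big)^m
\frac{(1-q^{im})(1-q^{(N-j)m})}{1-q^{Nm}}\,t_i(z)t_j(w)\\ \label{p2}
&+\sum_{r=1}^{\min(i,N-j)}\delta\Big(\frac{wq^r}z\Big)t_{i-r}(w)t_{j+r}(z)\\
\notag
&-\sum_{r=1}^{\min(i,N-j)}\delta\Big(\frac w{zq^{j-i+r}}\Big)
t_{i-r}(z)t_{j+r}(w),
\end{align}
and for $i>j$ by skew-symmetry. The first bracket is
\begin{multline}\label{p1}
\{t_i(z),t_j(w)\}_1\\
=(-1)^N\left(\delta\Big(\frac{wq^{N-j}}z\Big)t_{i+j-N}(w)
-\delta\Big(\frac w{zq^{N-i}}\Big)t_{i+j-N}(z)\right)
\end{multline}
if $i,j<N\leq i+j$, and zero otherwise. Both extend to all functionals by the
chain rule. We write $\{L,G\}=\sum_i(-1)^i\{t_i(z),G\}D^{N-i}\in\T$, so that
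$\{F,G\}=\Tr X\{L,G\}$ for any gradient $X$ of $F$.

The right hand side of \eqref{p2} vanishes for $j=N$. For $j<N$ it contains
$t_N$ only in the terms with $r=N-j$, which are present when $i+j\geq N$.
Replacing $L$ by $L+\la$, $\la\in\C$, adds $(-1)^N\la$ to $t_N$. Hence for
linear functionals $F,G$
\begin{equation}\label{shift}
\{F,G\}_2(L+\la)=\{F,G\}_2(L)+\la\{F,G\}_1(L).
\end{equation}

\begin{thm}\label{main}
\textup{(a)} For all $n\geq1$,
$$[L,(L^{n/N})_+]=\{L,H_{n+N}\}_1=\{L,H_n\}_2.$$

\textup{(b)} For all $m,n\geq1$, $\{H_m,H_n\}_1=\{H_m,H_n\}_2=0$.

\textup{(c)} Every linear combination of $\{\cdot,\cdot\}_1$ and
$\{\cdot,\cdot\}_2$ is a Poisson bracket.
\end{thm}

Since $t_N(z)$ is central for both brackets, the theorem restricts to the
submanifold $t_N(z)=1$, which corresponds to $\mathfrak{sl}_N$.

\section{Hamiltonian form of the Lax equations.}
\subsection{Balanced gradients.}
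Call $X\in\PP$ \emph{balanced} at $L$ if $\Res[L,X]=0$. This condition is the
same for $L$ and for $L+\la$.

\begin{lem}\label{bal}
Every functional has a balanced gradient at every $L\in\M$.
\end{lem}

\begin{proof}
If $X^0$ is a gradient, then so is $X^0-D^{-N}f$ for any $f\in\R$. It is
balanced when
\begin{equation}\label{f}
(1-\si^{-N})f=\Res[L,X^0].
\end{equation}
The constant term of the right hand side is $\Tr[L,X^0]=0$. So there is
exactly one solution with $\int f=0$.
\end{proof}

For any $X\in\PP$ put
\begin{equation}\label{V}
V_L(X)=L(XL)_+-(LX)_+L=(LX)_-L-L(XL)_-.
\end{equation}
The first expression has no negative powers of $D$, and the second has order
less than $N$. Therefore $V_L(X)\in\T$. Comparing degrees, we have for
$A,B\in\PP$
\begin{equation}\label{two}
\Tr AB_+=\Tr\,(A_-+\Res A)B,
\end{equation}
that is, $\Tr(AB_++BA_+)=\Tr AB+\int\Res A\,\Res B$. Apply this to the pairs
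$XL,YL$ and $LX,LY$, and subtract. As $\Tr XLYL=\Tr LXLY$, we get
\begin{multline}\label{sym}
\Tr XV_L(Y)+\Tr YV_L(X)\\
=\int\big(\Res(XL)\Res(YL)-\Res(LX)\Res(LY)\big).
\end{multline}
The right hand side vanishes if $X$ and $Y$ are balanced.

\subsection{Operator form of the brackets.}
\begin{prop}\label{adler}
If $Y$ is a balanced gradient of $G$ at $L$, then for all $\la\in\C$
$$\{L,G\}_2+\la\{L,G\}_1=V_{L+\la}(Y).$$
\end{prop}

\begin{proof}
We may take $G$ linear. Then $Y$ is also a balanced gradient at $L+\la$, so by
\eqref{shift} we may take $\la=0$. We have to show that
$\{F,G\}_2=\Tr XV_L(Y)$, where $X$ is a balanced gradient of an arbitrary
functional $F$. The right hand side depends on $X$ only through the
differential of $F$, because $V_L(Y)\in\T$, and it is skew-symmetric by
\eqref{sym}. So it is a skew-symmetric bilinear form in the differentials of
$F$ and $G$. Hence it suffices to take $G=\int t_j\phi$ and to check, for
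$i\leq j$, that the coefficient of $(-1)^iD^{N-i}$ in $V_L(Y)$ is
$\{t_i(z),G\}_2$.

Take $Y=Y^0-D^{-N}f$ with $Y^0=(-1)^jD^{j-N}\phi$. Equation \eqref{f} reads
$$(1-\si^{-N})f=(1-\si^{j-N})(t_j\phi).$$
Multiply \eqref{p2} by $\phi(w)$ and take the constant term in $w$. Since
$\si^{-1}z^{-m}=q^mz^{-m}$, this gives
\begin{multline}\label{smear}
\{t_i,G\}_2=t_i\,(f-\si^{-i}f)\\
+\sum_{r=1}^{\min(i,N-j)}\big(t_{j+r}\,\si^{-r}(\phi\,t_{i-r})
-t_{i-r}\,\si^{j-i+r}(\phi\,t_{j+r})\big).
\end{multline}
The first term is the coefficient of $(-1)^iD^{N-i}$ in
$$V_L(-D^{-N}f)=fL-L\,\si^{-N}(f).$$
For the others, write $L=\sum_{k=0}^NT_k$, where $T_k=(-1)^kt_kD^{N-k}$. Both
$Y^0T_k$ and $T_kY^0$ have degree $j-k$ in $D$, so
$$V_L(Y^0)=\sum_{k\leq j}(LY^0T_k-T_kY^0L)
=\sum_{k\leq j<l}(T_lY^0T_k-T_kY^0T_l).$$
The terms of degree $N-i$ have $l=j+r$ and $k=i-r$, where
$1\leq r\leq\min(i,N-j)$. For these,
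\begin{align*}
T_lY^0T_k&=(-1)^i\,t_{j+r}\,\si^{-r}(\phi\,t_{i-r})\,D^{N-i},\\
T_kY^0T_l&=(-1)^i\,t_{i-r}\,\si^{j-i+r}(\phi\,t_{j+r})\,D^{N-i},
\end{align*}
and we obtain the sum in \eqref{smear}.
\end{proof}

\subsection{Heredity and commutativity.}
\begin{proof}[Proof of Theorem~\ref{main}, \textup{(a)} and \textup{(b)}]
The gradient $P^{n-N}$ of $H_n$ found in \eqref{grad} commutes with $L$, so it
is balanced. Proposition~\ref{adler} gives
$$\{L,H_n\}_2+\la\{L,H_n\}_1=[L,(P^n)_+]+\la[L,(P^{n-N})_+].$$
Comparing the coefficients of $\la^0$ and $\la^1$ proves (a). For either
bracket $\{L,H_n\}$ has the form $[L,A]$, so
$$\{H_m,H_n\}=\Tr P^{m-N}[L,A]=\Tr\,[P^{m-N},L]A=0.$$
This proves (b).
\end{proof}

\begin{rem}\label{norm}
The first bracket is described twice in \cite{F}. In Sect.~3.4 there, it is
given by $\{\ell_X,\ell_Y\}_1=\Tr L[X,Y]$, where $\ell_X(L)=\Tr LX$ and
$X,Y\in\R D^{-1}+\ldots+\R D^{1-N}$. This is our bracket \eqref{p1}. Indeed,
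Proposition~\ref{adler} gives $\{L,\ell_Y\}_1=[Y-D^{-N}f,L]_+$, and pairing
with $X$ yields $\Tr X[Y,L]=\Tr L[X,Y]$.

The coordinate formula in Sect.~3.3 of \cite{F} has the factors $t_N(z)$ and
$t_N(w)$ in place of the constant $(-1)^N$ in \eqref{p1}. Where $t_N$ is a
constant $c$, it therefore defines $(-1)^Nc\,\{\cdot,\cdot\}_1$. The first
flow is non-trivial on this locus, since
$\pa_{\tau_1}t_{N-1}=t_{N-1}(\si p_0-p_0)$ there. So by (a), heredity holds
for that formula only when $c=(-1)^N$. With the normalization \eqref{p1} it
holds on all of $\M$.\qed
\end{rem}

\section{The Jacobi identity.}
\subsection{A trace identity.}
\begin{lem}\label{three}
For $A,B,C\in\PP$,
$$\Tr(AB_-C_++BC_-A_++CA_-B_+)=\Tr ABC-\int\Res A\,\Res B\,\Res C.$$
Hence the alternating sum of $\Tr AB_-C_+$ over the six permutations of
$A,B,C$ is $\Tr A[B,C]$.
\end{lem}

\begin{proof}
We may assume that $A,B,C$ are monomials in $D$ whose degrees add up to zero.
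If all three degrees are zero, both sides vanish. Otherwise, in the cyclic word
$ABC$ exactly one factor of negative degree is followed by a factor of
non-negative degree, and both sides equal $\Tr ABC$. The second statement
follows because the integral is symmetric in $A,B,C$.
\end{proof}

\subsection{The second bracket and the pencil.}
\begin{proof}[Proof of Theorem~\ref{main}, \textup{(c)}]
The second bracket is skew-symmetric by Proposition~\ref{adler} and
\eqref{sym}. So the second derivatives of $F_1,F_2,F_3$ cancel in the cyclic
sum $J$ of $\{\{F_1,F_2\}_2,F_3\}_2$, and it suffices to prove that $J=0$ for
linear $F_k$. Let $X_k=X_k^0-D^{-N}f_k$ be their balanced gradients from
Lemma~\ref{bal}, with $X^0_k$ independent of $L$. Put
$$A_k=X_kL,\qquad B_k=LX_k,\qquad V_k=V_L(X_k),$$
and write $A_k^\pm$, $B_k^\pm$ for $(A_k)_\pm$, $(B_k)_\pm$. Then
$$\{F_1,F_2\}_2=\Tr X_1V_2=\Tr(A_1A_2^+-B_1B_2^+).$$

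We first find a gradient of this functional. Let $a=\Res A_1=\Res B_1$. By
\eqref{two}, its derivative with $X_1,X_2$ held fixed is
$$\Tr\big(A_2^+X_1+(A_1^-+a)X_2-X_1B_2^+-X_2(B_1^-+a)\big)\dot L.$$
The operators $\dot X_k=-D^{-N}\dot f_k$ pair to zero with $\T$. So the
variation of $X_1$ contributes nothing, and by \eqref{sym} that of $X_2$
contributes
$$\Tr X_1V_L(\dot X_2)=\int a\Res[\dot X_2,L]=\int a\Res[\dot L,X_2]
=\Tr\,[X_2,a]\dot L.$$
The middle equality is the derivative of $\Res[L,X_2]=0$. Thus the terms with
$a$ cancel. Since $A_1X_2=X_1B_2$, the gradient which remains can be written
as
$$Z_{12}-Z_{21},\qquad\text{where}\quad Z_{kl}=A_l^+X_k+X_kB_l^-.$$

It follows that $J$ is the alternating sum of $\Tr Z_{12}V_3$ over the
permutations of $1,2,3$. By \eqref{V}, $V_3=LA_3^+-B_3^+L$ and
$B_2^-L=V_2+LA_2^-$. Substituting these in $\Tr X_1B_2^-V_3$, we find
$$\Tr Z_{12}V_3=\Tr X_1(V_3A_2^++V_2A_3^+)+\Tr A_1A_2^-A_3^+
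-\Tr B_1B_2^-B_3^+.$$
The first term is symmetric in $2,3$ and drops out of the alternating sum. By
Lemma~\ref{three},
$$J=\Tr A_1[A_2,A_3]-\Tr B_1[B_2,B_3].$$
This is zero, because $\Tr X_iLX_jLX_kL=\Tr LX_iLX_jLX_k$.

By \eqref{shift}, $\{\cdot,\cdot\}_2+\la\{\cdot,\cdot\}_1$ is the pull-back of
$\{\cdot,\cdot\}_2$ under the translation $L\mapsto L+\la$. It is therefore a
Poisson bracket for every $\la$. The coefficient of $\la^2$ in its Jacobi
identity is the Jacobi identity for $\{\cdot,\cdot\}_1$.
\end{proof}

\end{document}
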